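# Relatively robust representations and an unconditional error analysis for the MR³ algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MR³ algorithm computes the eigenvectors of a symmetric tridiagonal matrix without ever orthogonalizing them. Its existing analyses assume that certain shifted factorizations, the so-called relatively robust representations, exist and are found. We prove that they exist next to every cluster of eigenvalues, and give a deterministic rule that finds them. The resulting floating-point version of MR³ succeeds on every symmetric tridiagonal matrix of order $n$. If the unit roundoff $u$ is at most a small multiple of $n^{-5}$, it takes $O(n^2\log(1/u))$ operations, and its residuals and loss of orthogonality are $O(n^3\log^2 n\cdot u)$. The same method yields the bidiagonal singular value decomposition to high relative accuracy in nearly quadratic time.

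## 1 Introduction

Let $T$ be a real symmetric tridiagonal matrix of order $n$. Once an eigenvalue of $T$ is known, an eigenvector can be computed in $O(n)$ operations. The difficulty is orthogonality. In floating-point arithmetic, vectors computed independently for close eigenvalues may be nearly parallel, and repairing this by Gram–Schmidt raises the total cost to order $n^3$.

The algorithm of multiple relatively robust representations (MR³), due to Dhillon (1997) and Dhillon and Parlett (2004a,b), avoids the repair. For each cluster of eigenvalues it computes a factorization $T-\tau I=LDL^\top$ with $\tau$ close to the cluster. This enlarges the relative gaps inside the cluster, and the step is repeated on subclusters. Rounding errors amount to small relative changes in the entries of $L$ and $D$. The method therefore needs each factorization to be a *relatively robust representation* (RRR): such changes must have little relative effect on the eigenvalues and invariant subspaces of the cluster.

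Definite factorizations are always RRRs (Demmel and Kahan 1990). Shifts inside the spectrum give indefinite factorizations, which may fail to be robust. Parlett and Dhillon (2000) derived their condition numbers, and implementations search for a good shift heuristically (Dhillon et al. 2006). To our knowledge, it has not been proved that a good shift always exists, cf. Petschow (2014). A second obstacle is that a very tight cluster may fail to split, as happens for the glued matrices of Dhillon et al. (2005). The most complete analysis is that of Willems and Lang (2013), who prove correctness under requirements on the representations produced during the run. Although MR³ is part of LAPACK, no proof of success on arbitrary input is known for a floating-point implementation. Amsel et al. (2026) pose this as an open problem, along with its counterpart for the bidiagonal singular value decomposition.

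This paper gives such a proof. MR³ is a scheme that leaves open how clusters are cut, how shifts are chosen and how tight clusters are perturbed. We fix these three choices and analyse the resulting algorithm with no condition on the spectrum. The argument has three ingredients.

- *A perturbation bound for inverses.* Relative changes in $L$ and $D$ can change $M=LDL^\top$ by far more than its norm. We show that their effect on $M^{-1}$ is controlled by $\sum_k\|M_k^{-1}\|$, where the $M_k$ are the leading principal submatrices.
- *Interlacing.* Each leading submatrix has at most one eigenvalue in a spectral gap, so most shifts in the gap make this sum small. One factorization yields the inertia of all leading submatrices at once, and $O(\log n)$ factorizations locate a good shift.
- *Deterministic splitting.* Subtracting $\omega\operatorname{diag}(1,\dots,n)$ spreads any sufficiently tight and isolated cluster over a width of at least $\omega/2$. This replaces the random perturbation of Dhillon et al. (2005).

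Two statements give the flavour of the results. First, a cluster that is narrower than its distance to the rest of the spectrum has an RRR with relative condition number $O(n\log n)$. This is within a logarithm of the classical bound for definite factorizations. Second, for every $T$ and every unit roundoff $u\le c_0n^{-5}$, the algorithm returns pairs $(\hat\lambda_j,z_j)$ with

$$
\frac{\|Tz_j-\hat\lambda_jz_j\|}{\|T\|}+|z_i^\top z_j-\delta_{ij}|\lesssim n^3\log^2 n\cdot u
$$

after $O(n^2\log(1/u))$ operations.

We use the customary model without overflow or underflow and do not optimize constants. The results concern the algorithm specified below. They make no claim about the heuristics in existing software.

Section 2 collects notation and tools. Section 3 treats the existence of RRRs, and Section 4 the algorithm. The bidiagonal case is discussed in Section 5, and all proofs are in Section 6.

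## 2 Preliminaries

### 2.1 Basic notation

The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants, and $\|\cdot\|$ is the Euclidean or operator norm. Throughout, $n\ge2$ and $X=\operatorname{diag}(1,\dots,n)$. We write $[x]_R=\max(-R,\min(x,R))$.

For a symmetric matrix $A$, let $\lambda_1(A)\le\dots\le\lambda_n(A)$ be its eigenvalues and $A_k$ its leading $k\times k$ submatrix. Let $J$ be an interval of indices. Then $P_J(A)$ is the corresponding spectral projector, and

$$
w_J(A)=\max_{i,j\in J}|\lambda_i(A)-\lambda_j(A)|,\qquad
\operatorname{gap}_J(A)=\min_{j\in J,\ i\notin J}|\lambda_i(A)-\lambda_j(A)|,
$$

with $\min\emptyset=\infty$.

Besides Weyl's inequality and Sylvester's law of inertia, we use two classical facts. By Ostrowski's theorem, $\lambda_j(SAS^\top)=\vartheta_j\lambda_j(A)$ with $\|S^{-1}\|^{-2}\le\vartheta_j\le\|S\|^2$. By Davis and Kahan (1970),

$$
\|P_J(\tilde A)-P_J(A)\|\le 2\|\tilde A-A\|/\operatorname{gap}_J(A). \tag{2.1}
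$$

### 2.2 Tools from perturbation theory

#### 2.2.1 Further notation

A tridiagonal matrix is *unreduced* if its off-diagonal entries are nonzero. Given nonzero numbers $d_1,\dots,d_n$ and $b_1,\dots,b_{n-1}$, put

$$
M(d,b)=LDL^\top,\qquad D=\operatorname{diag}(d_k),
$$

where $L$ is unit lower bidiagonal with $L_{k+1,k}=b_k/d_k$. This matrix has off-diagonal entries $b_k$ and pivots $d_k$, and we call it a *representation*. Every unreduced symmetric tridiagonal matrix with invertible leading submatrices has this form for exactly one $(d,b)$.

We call $M(\tilde d,\tilde b)$ an *$\eta$-perturbation* of $M(d,b)$ if all ratios $\tilde d_k/d_k$ and $\tilde b_k/b_k$ lie in $[e^{-\eta},e^\eta]$. Up to a factor $2$ in $\eta$, this is the same as perturbing the entries of $L$ and $D$.

#### 2.2.2 Main perturbation bounds

Robustness will be measured by

$$
K(M)=n\|M^{-1}\|+\sum_{k=1}^n\|M_k^{-1}\|.
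$$

**Proposition 1.** *Let $\tilde M$ be an $\eta$-perturbation of $M$, with $n\eta\le1$. Then*

$$
\|\tilde M^{-1}-M^{-1}\|\lesssim\eta K(M),\qquad K(\tilde M)\le(1+O(n\eta))K(M).
$$

*If $R\|M^{-1}\|\ge1$, then for all $j\le k\le n$,*

$$
\big|[\lambda_j(\tilde M_k)]_R-[\lambda_j(M_k)]_R\big|\lesssim\eta K(M)R^2 .
$$

To pass to invariant subspaces, we weight the perturbation by resolvents before taking its norm. This device is used with square-root weights by Veselić and Slapničar (1993), and by Jirak and Wahl (2024) for the spectral projectors of an index interval. We put a full resolvent on each side and define

$$
\delta_R(A,\tilde A)=R^2\,\big\|(|\tilde A|+R)^{-1}(\tilde A-A)(|A|+R)^{-1}\big\|.
$$

Clearly $\delta_R(A,\tilde A)\le\|\tilde A-A\|$. For invertible matrices, $\tilde A-A=\tilde A(A^{-1}-\tilde A^{-1})A$ also gives

$$
\delta_R(A,\tilde A)\le R^2\|\tilde A^{-1}-A^{-1}\|. \tag{2.2}
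$$

**Lemma 1.** *Let $0<\Gamma\le R$, and suppose that $|\lambda_j(A)|,|\lambda_j(\tilde A)|\le R$ for $j\in J$. Suppose also that each $\lambda_i(\tilde A)$ with $i\notin J$ has distance at least $\Gamma$ from the convex hull of $\{\lambda_j(A):j\in J\}$. Then $P=P_J(A)$ and $\tilde P=P_J(\tilde A)$ satisfy*

$$
\|\tilde P-P\|\le 8\delta_R(A,\tilde A)/\Gamma,\qquad \|\tilde P(\tilde A-A)P\|\le4\delta_R(A,\tilde A).
$$

The next lemma is Stieltjes' interlacing theorem.

**Lemma 2.** *If a compact interval contains no eigenvalue of a symmetric tridiagonal matrix $A$, then it contains at most one eigenvalue of each $A_k$.*

Our last perturbation result opens tight clusters. It rests on the fact that their invariant subspaces contain vectors with almost disjoint supports, a phenomenon studied by Parlett (1996).

**Proposition 2.** *Let $A$ be symmetric tridiagonal, let $|J|\ge2$, and let $\omega>0$ satisfy*

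$$
16\,w_J(A)\le\omega\le\frac{\operatorname{gap}_J(A)}{256n^2}.
$$

*Then $w_J(A-\omega X)\ge\omega/2$.*

### 2.3 Tools from rounding error analysis

We work in correctly rounded binary arithmetic with unbounded exponents. The unit roundoff $u$ is a power of two. Each arithmetic operation and square root has relative error at most $u$, and integers of modulus at most $1/u$ are representable.

Let $M=M(d,b)$ and $f_k=b_k^2/d_k$. The pivots $d_k^+$ of $M-\operatorname{diag}(\tau_1,\dots,\tau_n)$ are given by the stationary qd transform

$$
t_1=0,\qquad s_k=t_k-\tau_k,\qquad d_k^+=d_k+s_k,\qquad t_{k+1}=f_ks_k/d_k^+. \tag{2.3}
$$

If all $\tau_k$ equal $\tau$, the pivots $r_k$ for elimination from the bottom are given by

$$
q_n=d_n,\qquad p_k=q_k-\tau,\qquad r_k=f_{k-1}+p_k,\qquad q_{k-1}=d_{k-1}p_k/r_k. \tag{2.4}
$$

A computed $d_k^+$ or $r_k$ that vanishes is replaced by $ud_k$ or $uf_{k-1}$, respectively. The twisted pivot and the twisted vector at $k$ are

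$$
\gamma_k=t_k+p_k,\qquad z_k=1,\qquad z_i=-\frac{b_i}{d_i^+}z_{i+1}\ \ (i<k),\qquad z_{i+1}=-\frac{b_i}{r_{i+1}}z_i\ \ (i\ge k). \tag{2.5}
$$

These recurrences and their mixed relative stability are due to Fernando and Parlett (1994), Fernando (1997) and Dhillon and Parlett (2004a). We need the following form, in which the shift may depend on $k$.

**Lemma 3.** *Let $nu\le1$. There is an absolute constant $C_0$ such that the following holds.*

*(i) Let $d^+$ be computed by (2.3). There is a $C_0u$-perturbation $\tilde M$ of $M$ such that $H=\tilde M-\operatorname{diag}(\tau_k)$ is a representation and $M(d^+,b)$ is a $C_0u$-perturbation of $H$.*

*(ii) Fix $k$, and let $\gamma_k$ and $z$ be computed by (2.3)–(2.5). There is a $C_0u$-perturbation $M^{(k)}$ of $M$ with*

$$
(M^{(k)}-\tau)\tilde z=\tilde\gamma e_k,\qquad\tilde z_k=1,
$$

*where $\gamma_k=(1+O(u))\tilde\gamma$ and $z_i=(1+O(nu))\tilde z_i$ for all $i$.*

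## 3 Relatively robust representations

### 3.1 Assumptions and main quantities

In this section, $T$ is unreduced symmetric tridiagonal and arithmetic is exact. For a representation $M$ and an index interval $I$, put

$$
\operatorname{relgap}_I(M)=\min\Big(1,\ \min_{j\in I,\ i\notin I}\frac{|\lambda_i(M)-\lambda_j(M)|}{|\lambda_j(M)|}\Big).
$$

**Definition 1.** The representation $M$ is a *$\kappa$-RRR for $J$* if

$$
\Big|\frac{\lambda_j(M)}{\lambda_j(\tilde M)}-1\Big|\le\kappa\eta,\qquad
\|P_I(\tilde M)-P_I(M)\|\le\frac{\kappa\eta}{\operatorname{relgap}_I(M)}
$$

for all $\eta\le1/n$, all $\eta$-perturbations $\tilde M$, all $j\in J$ and all intervals $I\subseteq J$.

### 3.2 Main results

**Theorem 1.** *Let $J$ be an index interval, let $\lambda=\min_{j\in J}\lambda_j(T)$, and let $0<\delta\le\operatorname{gap}_J(T)/2$ be finite. For at least half of the shifts $\tau\in[\lambda-\delta,\lambda-\delta/2]$, in the sense of Lebesgue measure, $T-\tau$ is a $\kappa$-RRR for $J$ with*

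$$
\kappa\lesssim\Big(1+\frac{w_J(T)}{\delta}\Big)\,n\log n .
$$

For $|J|\ge2$, the choice $\delta=\min(w_J(T),\operatorname{gap}_J(T))/2$ places the shifted cluster in $(0,3w_J(T)/2]$. This gives the following corollary.

**Corollary 1.** *Suppose that $|J|\ge2$ and that no two consecutive eigenvalues in $J$ are further apart than $\operatorname{gap}_J(T)$. Then some $T-\tau$ is a $\kappa$-RRR for $J$ with $\kappa\lesssim|J|\,n\log n$, in which two consecutive eigenvalues of $J$ have relative distance at least $1/(2|J|)$. If $w_J(T)\le\operatorname{gap}_J(T)$, then $\kappa\lesssim n\log n$.*

The factor $n$ in Theorem 1 cannot be reduced.

**Proposition 3.** *Let $n\ge3$, $T=\operatorname{tridiag}(-1,2,-1)$ and $J=\{1\}$. If $0<\lambda_1(T)-\tau\le\operatorname{gap}_J(T)$ and $T-\tau$ is a $\kappa$-RRR for $J$, then $\kappa\gtrsim n$.*

## 4 The MR³ algorithm

### 4.1 Assumptions and main quantities

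The algorithm involves a large absolute constant $C_1$, which is a power of two and is fixed in Section 6.4. The absolute constant $c_0>0$ below is chosen after $C_1$.

**Assumption 1.** The input consists of floating-point numbers, and $u\le c_0n^{-5}$.

Let $\nu$ and $\ell$ be the least powers of two with $\nu\ge128n$ and $\ell\ge1+\log_2n$. Let $\theta$ be the largest power of two with $\theta\le u^{1/4}$.

A *node* $(M,J,\rho,g)$ consists of a representation, an index interval and two powers of two $g\le\rho$. The number $\rho$ is the scale of the cluster, and $g$ is a lower bound for its gap. To each node we attach a cell size and an error level,

$$
h=\rho/\nu,\qquad \varepsilon=C_1\nu\ell^2u\,\rho^2/g .
$$

**Definition 2.** A node is *admissible* if the following conditions hold.

- **(A1)** We have $\lambda_j(M)\in[g,4\rho]$ for $j\in J$, and $\operatorname{gap}_J(M)\ge g$.
- **(A2)** We have $K(M)\le20n\ell^2/g$.
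- **(A3)** If $g<\rho$, then $\rho\le\nu g/8$ and $w_J(M)\ge\rho/4$, and consecutive eigenvalues in $J$ differ by at most $12g$.

The algorithm never tests these conditions. We prove that they always hold.

A *count at $x$* runs (2.3) with all $\tau_k=x$. It records, for every $k$, the number $c_k(x)$ of negative values among $d_1^+,\dots,d_k^+$.

*Bisection to resolution $\beta$* starts with $[0,4\rho]$ and a set of indices. It makes a count at the midpoint $x$, sends the indices $j\le c_n(x)$ to the left half and the others to the right half, and recurses on each half that has received an index. It stops at length $\beta$ and returns the left endpoint $\hat\lambda_j$ of the interval holding $j$.

**Algorithm 1 (Descent).** The input is a node $(M,J,\rho,g)$ and an interval $J'\subseteq J$.

1. Compute approximations $\alpha\le\alpha'$ to the first and last eigenvalue in $J'$ by bisection to resolution $\varepsilon$. Let $\rho'$ be the least power of two with $\rho'\ge\max(\alpha'-\alpha,\theta\rho)$, and put $g'=\min(\rho',h)$.
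2. Make a count at $x_0=\alpha-3g'$. Put $S=\{1,\dots,n\}$ and $I=[\alpha-\frac52g',\alpha-\frac32g']$. Perform the following rounds $i=0,1,\dots$ until $S$ is empty.
   - Make a count at the midpoint $x$ of $I$. Put $m_i=2^{-i-2}g'/\ell$ and $S^-=\{k\in S:c_k(x)>c_k(x_0)\}$.
   - If $|S^-|\le|S|/2$, replace $S$ by $S^-$ and $I$ by $I\cap(-\infty,x-m_i]$.
   - Otherwise, replace $S$ by $S\setminus S^-$ and $I$ by $I\cap[x+m_i,\infty)$.
3. Let $\tau$ be the midpoint of $I$. Put $\omega=256\varepsilon$ if $J'=J$ and $\alpha'-\alpha\le8\varepsilon$, and $\omega=0$ otherwise.
4. Run (2.3) with $\tau_k=\tau+k\omega$. Return the child $(M',J',\rho',g')$, where $M'=M(d^+,b)$.

**Algorithm 2 (MR³).** The input is a node $(M,J,\rho,g)$.

1. If $J=\{j\}$, compute $\tau=\hat\lambda_j$ by bisection to resolution $\varepsilon$. Run (2.3) and (2.4), choose $k$ with minimal $|\gamma_k|$, and return the normalized twisted vector at $k$.
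2. If $|J|\ge2$, compute $\hat\lambda_j$ for all $j\in J$ by bisection to resolution $h$. Cut $J$ between $j$ and $j+1$ whenever $\hat\lambda_{j+1}-\hat\lambda_j\ge6h$. Apply Algorithm 1 to each part, and Algorithm 2 to each child.

It remains to specify the root. We split $T$ into unreduced blocks and treat them separately, blocks of order one being trivial. So let $T$ be unreduced, with diagonal $a$ and off-diagonal $b$, and let $\rho$ be the least power of two with $\rho\ge4\max_{i,j}|T_{ij}|$. Compute

$$
d_1=a_1+2\rho,\qquad d_k=(a_k+2\rho)-b_{k-1}^2/d_{k-1}.
$$

The root is $(M(d,b),\{1,\dots,n\},\rho,\rho)$. The eigenvalues are obtained by bisection to resolution $\varepsilon$ at the root, followed by subtraction of $2\rho$.

### 4.2 Main results

**Theorem 2.** *Suppose that Assumption 1 holds, and let $T$ be any symmetric tridiagonal matrix of order $n$. Started at the root, Algorithm 2 terminates after $O(n^2\log(1/u))$ operations. The computed eigenvalues $\hat\lambda_j$ and vectors $z_j$ satisfy, for all $i$ and $j$,*

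$$
\begin{aligned}
|\hat\lambda_j-\lambda_j(T)|&\lesssim n\log^2n\cdot u\,\|T\|,\\
\|Tz_j-\hat\lambda_jz_j\|&\lesssim n^3\log^2n\cdot u\,\|T\|,\\
|z_i^\top z_j-\delta_{ij}|&\lesssim n^3\log^2n\cdot u .
\end{aligned}
$$

**Corollary 2.** *Let $0<\epsilon<1$. With $\log_2(1/\epsilon)+5\log_2n+O(1)$ mantissa bits, the matrices $Z=(z_1,\dots,z_n)$ and $\hat\Lambda=\operatorname{diag}(\hat\lambda_j)$ satisfy*

$$
\|Z^\top Z-I\|\le\epsilon,\qquad\|T-Z\hat\Lambda Z^\top\|\le\epsilon\|T\|.
$$

*Comparison and discussion.* The conditional orthogonality bound of Willems and Lang (2013) has order $nu$, multiplied by the depth of the recursion and divided by the gap tolerance. For a tolerance of order $1/n$ and a depth of order $n$, this is $n^3u$. Theorem 2 removes their requirements at the cost of a factor $\log^2n$. Nearly quadratic cost is also attained by divide and conquer with the fast multipole method (Gu and Eisenstat 1995). That is a different algorithm, and it does not provide the relative accuracy obtained next.

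## 5 Application: the bidiagonal singular value decomposition

Let $B$ be upper bidiagonal of order $m$, with nonzero diagonal and superdiagonal entries. Let $\sigma_1<\dots<\sigma_m$ be its singular values, and let $\xi_j,\zeta_j$ be unit singular vectors with $B\zeta_j=\sigma_j\xi_j$.

The Golub–Kahan matrix $T$ of $B$ has order $n=2m$, zero diagonal, and off-diagonal $b=(B_{11},B_{12},B_{22},\dots,B_{mm})$. Its eigenvalues are $\pm\sigma_j$. The eigenvector for $\sigma_j$ has $\zeta_j/\sqrt2$ in its odd coordinates and $\xi_j/\sqrt2$ in its even coordinates.

As in Willems and Lang (2012), we use $T$ itself as the root. Counts and shifts at $x>0$ are made with

$$
t_1=0,\qquad d_k^+=t_k-x,\qquad t_{k+1}=-b_k^2/d_k^+ \tag{5.1}
$$

in place of (2.3), where a vanishing $d_k^+$ is replaced by $ut_k$.

**Algorithm 3.**

1. Locate the binary exponent of each $\sigma_j$ by doubling and bisection on the exponent, starting from the scale of $\max_k|b_k|$. Then compute $\hat\sigma_j$ by bisection to relative resolution $O(u)$.
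2. Cut between $j$ and $j+1$ whenever $\hat\sigma_{j+1}-\hat\sigma_j\ge5\hat\sigma_j/\nu$.
3. For each part, let $\rho=g$ be the largest power of two not exceeding its first $\hat\sigma_j$. Apply Algorithm 1 to $T$ and this part, with $\omega=0$, and then apply Algorithm 2 to the child.
4. Let $\hat\zeta_j$ and $\hat\xi_j$ be $\sqrt2$ times the odd and the even part of the vector computed for $\sigma_j$.

**Theorem 3.** *Suppose that Assumption 1 holds. Algorithm 3 takes $O\big(n^2\log(1/u)+n^2\log\log(4\sigma_m/\sigma_1)\big)$ operations. For all $i$ and $j$, we have $|\hat\sigma_j-\sigma_j|\lesssim nu\,\sigma_j$ and*

$$
|\hat\xi_i^\top\hat\xi_j-\delta_{ij}|+|\hat\zeta_i^\top\hat\zeta_j-\delta_{ij}|+\frac{\|B\hat\zeta_j-\hat\sigma_j\hat\xi_j\|+\|B^\top\hat\xi_j-\hat\sigma_j\hat\zeta_j\|}{\|B\|}\lesssim n^3\log^2n\cdot u .
$$

*Moreover, up to a common sign of $\hat\xi_j$ and $\hat\zeta_j$,*

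$$
\|\hat\xi_j-\xi_j\|+\|\hat\zeta_j-\zeta_j\|\lesssim n^2\log^2n\cdot u\,\Big(n+\max_{i\ne j}\frac{\sigma_j}{|\sigma_i-\sigma_j|}\Big).
$$

*Comparison and discussion.* The QR iteration of Demmel and Kahan (1990) has high relative accuracy, but needs order $n^3$ operations for the vectors. The quadratic methods of Großer and Lang (2003) and Willems and Lang (2012) depend on properties of the representations met during the run. We know of no earlier unconditional result that combines nearly quadratic cost, orthogonality of both sets of vectors and accuracy in terms of relative gaps.

## 6 Proofs

### 6.1 Proofs for Section 2.2

*Proof of Proposition 1.* Let $G_k$ be $M_k^{-1}$ padded with zeros to order $n$, and let $G_0=0$. Since $M_k=L_kD_kL_k^\top$,

$$
G_k-G_{k-1}=x_kx_k^\top/d_k,\qquad x_k=L^{-\top}e_k .
$$

Let $S=\operatorname{diag}(s_k)$, where $s_1=1$ and $s_{k+1}/s_k=\tilde L_{k+1,k}/L_{k+1,k}\in[e^{-2\eta},e^{2\eta}]$. Then $\tilde L=SLS^{-1}$, so $\tilde x_k=s_kS^{-1}x_k$. With $\phi_k=s_k^2d_k/\tilde d_k$, we have

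$$
\|S^{\pm1}-I\|\lesssim n\eta,\qquad|\log\phi_k|\lesssim n\eta,\qquad|\phi_{k+1}-\phi_k|\lesssim\eta .
$$

Summation by parts gives

$$
\tilde G_k=\phi_kS^{-1}G_kS^{-1}+F_k,\qquad F_k=S^{-1}\sum_{i<k}(\phi_i-\phi_{i+1})G_i\,S^{-1}. \tag{6.1}
$$

Thus $\|F_k\|\lesssim\eta K(M)$ and $\|\tilde G_k-G_k\|\lesssim n\eta\|G_k\|+\eta K(M)$. The first claim is the case $k=n$, and the second follows by summing over $k$.

For the third claim, put $A=\phi_k^{-1}S_kM_kS_k$. By Ostrowski's theorem,

$$
\big|[\lambda_j(A)]_R-[\lambda_j(M_k)]_R\big|\lesssim n\eta R\le\eta K(M)R^2 .
$$

By (6.1), $\|\tilde M_k^{-1}-A^{-1}\|=\|F_k\|$. The matrices $A$ and $\tilde M_k$ have the same inertia, since the pivots keep their signs. Weyl's inequality for the inverses therefore gives $|\lambda_j(\tilde M_k)^{-1}-\lambda_j(A)^{-1}|\le\|F_k\|$, and these two numbers have the same sign. It remains to note that $x\mapsto[1/x]_R$ is $R^2$-Lipschitz on each open half-line. ∎

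*Proof of Lemma 1.* Write $\delta=\delta_R(A,\tilde A)$. The second bound follows from $\|(|A|+R)P\|\le2R$ and $\|(|\tilde A|+R)\tilde P\|\le2R$.

For the first, we adapt the argument of Davis and Kahan (1970). Let $[c-r,c+r]$ be the convex hull in the statement, and put $Y=(I-\tilde P)P$. Then

$$
(\tilde A-c)Y=Y(A-c)P+(I-\tilde P)(\tilde A-A)P .
$$

On the range of $I-\tilde P$, we have $\|(\tilde A-c)^{-1}\|\le1/(r+\Gamma)$ and

$$
\|(\tilde A-c)^{-1}(|\tilde A|+R)\|\le1+\frac{2R}{r+\Gamma}\le\frac{4R}{r+\Gamma}.
$$

Hence $(r+\Gamma)\|Y\|\le r\|Y\|+8\delta$. Since $P$ and $\tilde P$ have equal rank, $\|\tilde P-P\|=\|Y\|\le8\delta/\Gamma$. ∎

*Proof of Lemma 2.* Suppose that $A_k$ has two eigenvalues in $[c-r,c+r]$. Some unit combination of the two eigenvectors has last coordinate zero. Padding it with zeros gives a unit vector $v$ with $\|(A-c)v\|\le r$. So $A$ has an eigenvalue in $[c-r,c+r]$. ∎

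*Proof of Proposition 2.* Write $w=w_J(A)$ and $\Gamma=\operatorname{gap}_J(A)$. We may assume that the smallest eigenvalue in $J$ is $0$. Let $V$ be spanned by two orthonormal eigenvectors from $J$, so that $\|Av\|\le w\|v\|$ on $V$. Put $\pi_k=\max\{|v_k|:v\in V,\ \|v\|=1\}$, and call $k$ *significant* if $\pi_k\ge1/(4n)$. Significant indices exist, because $\sum_k\pi_k^2=2$.

For each significant $k$, choose a unit vector $v\in V$ with $v_k=0$. Write $v=v^-+v^+$ for its parts on $\{i<k\}$ and $\{i>k\}$. Since $A$ is tridiagonal, $Av^-=(Av)^-+\beta e_k$ for some number $\beta$. Taking the inner product with a unit vector of $V$ whose $k$-th entry is $\pi_k$ gives $|\beta|\pi_k\le2w$. Also $\langle v^-,Av^+\rangle=0$. Consequently,

$$
\|Av^\pm\|\le10nw,\qquad|\langle v^\pm,Av^\pm\rangle|=|\langle v^\pm,Av\rangle|\le w\|v^\pm\| .
$$

At the first significant index $\|v^-\|^2<1/2$, and at the last one $\|v^+\|^2<1/2$. So there are neighbouring significant indices $k<k'$ with $\|v^+\|^2\ge1/2$ at $k$ and $\|v^-\|^2\ge1/2$ at $k'$. Let $y_+$ and $y_-$ be the normalizations of these two parts. Then

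$$
\|Ay_\pm\|\le15nw\le n\omega,\qquad|\langle y_\pm,Ay_\pm\rangle|\le\sqrt2\,w\le\omega/10 .
$$

The vector $y_+$ vanishes on $\{i\le k\}$, and $y_-$ vanishes on $\{i\ge k'\}$. For $k<i<k'$, their squared entries are at most $1/(8n^2)$. Hence

$$
\langle y_+,Xy_+\rangle\ge k'-\tfrac1{16},\qquad\langle y_-,Xy_-\rangle\le k+\tfrac1{16}.
$$

For $A'=A-\omega X$, it follows that $\|A'y_\pm\|\le2n\omega$ and

$$
\langle y_-,A'y_-\rangle-\langle y_+,A'y_+\rangle\ge\big(\tfrac78-\tfrac15\big)\omega .
$$

The eigenvalues of $A'$ have modulus at most $\Gamma/2$ inside $J$ and at least $\Gamma/2$ outside $J$. Expand $y_\pm$ in eigenvectors of $A'$. The components outside $J$ have squared norm at most $(2n\omega)^2/(\Gamma/2)^2$, and they contribute at most $(2n\omega)^2/(\Gamma/2)$ in modulus to the Rayleigh quotient. So each $\langle y_\pm,A'y_\pm\rangle$ lies within $16n^2\omega^2/\Gamma\le\omega/16$ of the convex hull of $\{\lambda_j(A'):j\in J\}$. We conclude that $w_J(A')\ge(\frac78-\frac15-\frac18)\omega\ge\omega/2$. ∎

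### 6.2 Proofs for Section 2.3

*Proof of Lemma 3.* (i) The matrix $M$ has diagonal entries $d_k+f_{k-1}$, where $f_0=0$, and squared off-diagonal entries $d_kf_k$. In exact arithmetic, (2.3) therefore produces the pivots of $M-\operatorname{diag}(\tau_k)$.

Now let $t_k$ and $d_k^+$ be the computed values, and let $s_k=t_k-\tau_k$ be the exact difference. Then

$$
d_k^+=\big((1+\beta)d_k+(1+\alpha)s_k\big)(1+\alpha'),
$$

where $|\alpha|,|\alpha'|\le u$, and $\beta=u$ if a zero was replaced and $\beta=0$ otherwise. Put $\tilde d_k=d_k(1+\beta)/(1+\alpha)$. Then

$$
d_k^+=(1+O(u))(\tilde d_k+s_k),\qquad t_{k+1}=\frac{\tilde f_ks_k}{\tilde d_k+s_k}
$$

for some $\tilde f_k=(1+O(u))b_k^2/d_k$. Let $\tilde b_k$ have the sign of $b_k$ and satisfy $\tilde b_k^2=\tilde d_k\tilde f_k$. The computed $t_k$ are then exact for $\tilde M=M(\tilde d,\tilde b)$. The exact pivots of $H$ are $\tilde d_k+s_k\ne0$, and (i) follows.

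(ii) In (i), the step from $t_i$ to $t_{i+1}$ perturbs only $d_i$ and $f_i$. The step from $q_{i+1}$ to $q_i$ has the same form with $d_i$ and $f_i$ interchanged, so it too perturbs only these two numbers. We use the first family of perturbations for $i<k$ and the second for $i\ge k$. This makes both $t_k$ and $q_k$ exact.

The computed twisted pivot is $(1+O(u))\big(t_k/(1+\alpha)+q_k-\tau\big)$ with $|\alpha|\le u$. For $k>1$ we absorb the factor $1+\alpha$ into $\tilde f_{k-1}$, which changes only $t_k$. For $k=1$ we have $t_1=0$. Call the resulting matrix $M^{(k)}$.

Substitution shows that its exact twisted pivot and vector satisfy $(M^{(k)}-\tau)\tilde z=\tilde\gamma e_k$. Each entry of $z$ is a product of fewer than $n$ ratios, and each ratio has relative error $O(u)$. ∎

### 6.3 Proofs for Section 3

*Proof of Theorem 1.* Put $W=[\lambda-\delta,\lambda-\delta/2]$. The interval $(\lambda-2\delta,\lambda)$ contains no eigenvalue of $T$. By Lemma 2, it contains at most one eigenvalue $\mu_k$ of $T_k$. Hence, for $\tau\in W$,

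$$
\|(T_k-\tau)^{-1}\|\le\max\big(2/\delta,\ |\tau-\mu_k|^{-1}\big),
$$

where the second term is absent if there is no $\mu_k$.

Remove from $W$ all points within $\delta/(16n)$ of some $\mu_k$. This removes at most a quarter of $W$. On the remaining set $W'$,

$$
\int_{W'}K(T-\tau)\,d\tau\le2n+2n\log(8n).
$$

By Markov's inequality, $K(T-\tau)\lesssim n\log n/\delta$ on at least half of $W$.

Fix such a $\tau$. Put $M=T-\tau$ and $R=w_J(T)+\delta$, so that $0<\lambda_j(M)\le R$ for $j\in J$. Let $\tilde M$ be an $\eta$-perturbation and put $\Delta=\|\tilde M^{-1}-M^{-1}\|$. Proposition 1 gives $\Delta\lesssim\eta n\log n/\delta$. Since $M$ and $\tilde M$ have the same inertia, Weyl's inequality for the inverses yields $|\lambda_j(M)/\lambda_j(\tilde M)-1|\le R\Delta$.

Let $I\subseteq J$ be an interval. The numbers $1/\lambda_j(M)$, $j\in I$, are consecutive eigenvalues of $M^{-1}$. For $j\in I$ and $i\notin I$, put $x=|\lambda_i(M)-\lambda_j(M)|/\lambda_j(M)$. Then

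$$
\Big|\frac1{\lambda_i(M)}-\frac1{\lambda_j(M)}\Big|\ge\frac1{\lambda_j(M)}\cdot\frac x{1+x}\ge\frac{\operatorname{relgap}_I(M)}{2R}.
$$

Applying (2.1) to the inverses gives $\|P_I(\tilde M)-P_I(M)\|\le4R\Delta/\operatorname{relgap}_I(M)$. ∎

*Proof of Proposition 3.* Put $M=T-\tau$ and $\mu=\lambda_1(M)$, and let $v$ be the unit eigenvector, so that $v_i$ is proportional to $\sin(i\pi/(n+1))$. Multiply every $b_k$ by $e^\eta$ and keep the pivots. In (6.1) we then have $s_k=e^{(k-1)\eta}$ and $\phi_k=s_k^2$. Therefore

$$
\frac{d}{d\eta}\,\frac{\mu}{\lambda_1(\tilde M)}\Big|_{\eta=0}=2\sum_{k<n}\Big(\sum_{i\le k}v_i^2-\mu\langle v,G_kv\rangle\Big).
$$

All terms are nonnegative, because $\|G_k\|\le1/\mu$. For $k\le(n-1)/2$, we have $\lambda_1(T_k)=2-2\cos(\pi/(k+1))\ge\lambda_2(T)$, and hence $\|G_k\|\le1/(2\mu)$. So the derivative is at least $\sum_{k\le(n-1)/2}\sum_{i\le k}v_i^2\gtrsim n$. ∎

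### 6.4 Proofs for Section 4

#### 6.4.1 Constants and basic estimates

By Proposition 1 and (2.2), we can fix $C_1\ge1$ with the following property. Suppose that $K(M)\le20n\ell^2/g$ and that $M$ has an eigenvalue in $[-8\rho,8\rho]$. Then every $C_0u$-perturbation $\tilde M$ satisfies

$$
\big|[\lambda_j(\tilde M_k)]_{8\rho}-[\lambda_j(M_k)]_{8\rho}\big|\le\varepsilon\quad(j\le k\le n),\qquad\delta_{8\rho}(M,\tilde M)\le\varepsilon. \tag{6.2}
$$

Put $\bar\varepsilon=C_1\nu^2\ell^2u\lesssim n^2\log^2n\cdot u$. Since $n^3\ell^3u^{3/4}\lesssim c_0^{3/4}$, we can choose $c_0$ so small that

$$
\theta\le1/\nu,\qquad\bar\varepsilon\le\theta/(1000n\ell). \tag{6.3}
$$

At an admissible node, $g\ge8h$ and

$$
\varepsilon/h=\bar\varepsilon\rho/g,\qquad\varepsilon\le\bar\varepsilon\rho\le h/1000. \tag{6.4}
$$

In particular, (6.2) says that eigenvalues in $[-7\rho,7\rho]$ move by at most $\varepsilon$, and that no other eigenvalue enters $[-6\rho,6\rho]$.

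By Lemma 3(i) and Sylvester's law, $c_k(x)$ is the number of eigenvalues of $\tilde M_k$ below $x$, for a perturbation $\tilde M$ that depends on $x$. For $|x|\le5\rho$ we obtain

$$
j\le c_k(x)\ \Rightarrow\ \lambda_j(M_k)<x+\varepsilon,\qquad j>c_k(x)\ \Rightarrow\ \lambda_j(M_k)>x-\varepsilon. \tag{6.5}
$$

No monotonicity of the computed counts is needed. Bisection to resolution $\beta$ thus gives

$$
\hat\lambda_j-\varepsilon\le\lambda_j(M)\le\hat\lambda_j+\beta+\varepsilon. \tag{6.6}
$$

In Algorithm 2, a gap that is cut therefore has length at least $4h$, and a gap that is not cut has length at most $7h$. So every part $J'$ satisfies

$$
\operatorname{gap}_{J'}(M)\ge4h,\qquad w_{J'}(M)\le7nh,\qquad\text{consecutive eigenvalues in }J'\text{ differ by at most }11h. \tag{6.7}
$$

The weaker constant $11$ is chosen for use in Section 6.5. Since $7nh\le\rho/16$, condition (A3) shows that a node without cuts has $g=\rho$. In particular, $g=\rho$ whenever $\omega>0$, and so $n\omega\le2\bar\varepsilon\rho$.

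#### 6.4.2 One descent

**Lemma 4.** *The children of an admissible node are admissible and satisfy $\rho'\le\rho/8$. If $\rho'>\theta\rho$, then $w_{J'}(M')\ge\rho'/4$.*

*Proof.* By (6.6) and (6.7), $\alpha'-\alpha\le8nh$. Together with $\theta\rho\le h$, this gives

$$
\theta\rho\le g'\le\rho'\le16nh\le\rho/8,\qquad\rho'\le\nu g'/8 .
$$

Let $\varepsilon'$ be the error level of the child. From (6.3) we get

$$
\varepsilon+n\omega\le\frac{g'}{300n\ell},\qquad\varepsilon'\le\frac{g'}{1000}. \tag{6.8}
$$

*The search is well defined.* At the start of round $i$, we have $1\le|S|\le n2^{-i}$. So there are at most $\ell$ rounds, and $m_i\ge g'/(4n\ell)$ in each of them. The quantity $2^i|I|$ starts at $g'$ and decreases by $g'/(2\ell)$ per round, so $I$ never becomes empty. All count points and shifts are multiples of $\varepsilon$ of modulus at most $5\rho\le\varepsilon/u$. They are therefore computed exactly.

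*The shift avoids the spectra of the leading submatrices.* Suppose that $k$ leaves $S$ in round $i$, and let $x$ be the midpoint in that round. We claim that

$$
\operatorname{dist}(\tau,\operatorname{spec}M_k)\ge m_i-\varepsilon. \tag{6.9}
$$

If the left part of $I$ was kept, then $c_k(x)\le c_k(x_0)$. By (6.5), $M_k$ has no eigenvalue in $(x_0+\varepsilon,x-\varepsilon)$. Since $x_0+g'/2\le\tau\le x-m_i$, the claim follows.

If the right part was kept, then $c_k(x)>c_k(x_0)$, so $M_k$ has an eigenvalue in $(x_0-\varepsilon,x+\varepsilon)$. The interval $[x_0-\varepsilon,\alpha-g']$ contains no eigenvalue of $M$, because $\operatorname{gap}_{J'}(M)\ge4g'$. By Lemma 2, it contains no second eigenvalue of $M_k$. Since $x+m_i\le\tau\le\alpha-3g'/2$, the claim follows again.

*Conditions (A1) and (A2).* Let $H=\tilde M-\tau-\omega X$ be the matrix that Lemma 3(i) provides for Step 4. By (6.2), (6.8), (6.9) and Weyl's inequality, $\|H_k^{-1}\|\le2/m_i$. Hence

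$$
\sum_k\|H_k^{-1}\|\le\sum_in2^{-i}\cdot\frac2{m_i}\le\frac{8n\ell^2}{g'} .
$$

Recall that $\alpha-\tau\in[\frac32g',\frac52g']$. By (6.2) and (6.6)–(6.8), the eigenvalues of $H$ in $J'$ lie in $[1.4g',3.6\rho']$, the smaller ones are at most $-1.4g'$, and $\operatorname{gap}_{J'}(H)\ge3g'$. Thus $\|H^{-1}\|\le1/g'$ and $K(H)\le9n\ell^2/g'$.

The matrix $M'$ is a $C_0u$-perturbation of $H$. Proposition 1 gives (A2). Moreover, (6.2) applies to the pair $(H,M')$ with $\rho'$ and $\varepsilon'$, and this gives (A1).

*Condition (A3).* If $\rho'>\theta\rho$, then $\alpha'-\alpha>\rho'/2$. By (6.2), (6.6) and (6.8), we get $w_{J'}(M')\ge\rho'/4$. If $g'<\rho'$, then $g'=h$ and $\rho'>\theta\rho$. In this case consecutive eigenvalues of $M'$ in $J'$ differ by at most $12g'$, by (6.7) and (6.8). ∎

#### 6.4.3 The size of the tree

**Lemma 5.** *Start Algorithm 2 at an admissible node with $|J|=m$. Then the recursion has $O(m)$ nodes, the sum of $\rho/g$ over all nodes is $O(m)$, and the number of operations is $O(mn\log(1/u))$.*

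*Proof.* Consider successive nodes $0,1,\dots,r$, with $r\ge1$, that share an index set $J$ with $|J|\ge2$ and have no cuts. Write $w_i,\rho_i,\varepsilon_i$ for their widths, scales and error levels. Each of them has $g=\rho$ and $w_i<\rho_i/4$. By Lemma 4, $\rho_i=\theta^i\rho_0$ and $\varepsilon_i=\theta^i\varepsilon_0$.

We claim that $w_1\ge2\varepsilon_0$. At node $0$, (6.6) gives $|w_0-(\alpha'-\alpha)|\le3\varepsilon_0$.

- If $\omega=0$, then $w_0\ge5\varepsilon_0$, and so $w_1\ge3\varepsilon_0-2\varepsilon_1$.
- If $\omega>0$, then $w_J(\tilde M)\le13\varepsilon_0\le\omega/16$. Also $\operatorname{gap}_J(\tilde M)\ge\rho_0/2\ge256n^2\omega$ by (6.3). Proposition 2 gives $w_1\ge128\varepsilon_0-2\varepsilon_1$.

This proves the claim. At a node $i\ge1$ with $w_i\ge\varepsilon_0$, we have $\omega=0$, and the next descent reduces the width by at most $4\varepsilon_i$. These losses sum to less than $\varepsilon_0$. Hence

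$$
\theta^r\rho_0>w_r\ge\varepsilon_0\ge u\rho_0\ge\theta^4\rho_0,
$$

and $r\le3$. There are at most $m-1$ cuts in total, so the tree is finite and has $O(m)$ nodes.

Next, consider a node with $g<\rho$. By (A3), its width is at least $\rho/4$ and each inner gap is at most $12g$. The gaps that are not cut have total length at most $\rho/16$. So the node has at least $\rho/(64g)$ cuts. Summing over the tree gives $\sum\rho/g=O(m)$.

A count costs $O(n)$ operations. Each descent and each leaf needs $O(\log(1/u))$ counts. Bisection to resolution $h$ needs $O(\log n)$ counts for each distinct value $\hat\lambda_j$. A part $J'$ has at most $w_{J'}(M)/h+3\lesssim\rho'/g'$ distinct values, so the whole tree has $O(m)$ of them. ∎

#### 6.4.4 Accumulation of errors

As in Dhillon and Parlett (2004b), we follow each computed vector up the tree.

**Lemma 6.** *Start Algorithm 2 at an admissible node $(M,J,\rho,g)$ with $|J|=m$, and let $z_j$, $j\in J$, be its output. Then $|z_i^\top z_j-\delta_{ij}|\lesssim m\bar\varepsilon$. Moreover, there are vectors $y_j$ in the range of $P_J(M)$ with $\|y_j\|\le1$ and*

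$$
\|z_j-y_j\|\lesssim m\bar\varepsilon,\qquad\|(M-\lambda_j(M))y_j\|\lesssim\bar\varepsilon\rho .
$$

*Proof. Step 1: a leaf.* Let $(M,\{j\},\rho,\rho)$ be a leaf. Let $v$ be the $j$-th unit eigenvector of $M$, and take $k$ with $v_k^2\ge1/n$. By (6.2) and Lemma 1 with $\Gamma=\rho/2$, the $j$-th unit eigenvector $\tilde v$ of $M^{(k)}$ satisfies $\tilde v_k^2\ge1/n-16\varepsilon/\rho\ge1/(2n)$. Its eigenvalue is within $3\varepsilon$ of $\tau$, and all other eigenvalues are at least $\rho/2$ away from $\tau$.

If $\tau$ is an eigenvalue of $M^{(k)}$, then $\tilde\gamma\tilde v_k=0$ in Lemma 3(ii), so $\tilde\gamma=0$. Otherwise,

$$
\frac1{|\tilde\gamma|}=\big|\langle e_k,(M^{(k)}-\tau)^{-1}e_k\rangle\big|\ge\frac1{6n\varepsilon}-\frac2\rho\ge\frac1{12n\varepsilon}.
$$

So the index $k^*$ chosen by the algorithm has $|\gamma_{k^*}|\lesssim n\varepsilon$. Now apply Lemma 3(ii) at $k^*$, and note that $\|\tilde z\|\ge1$. It follows that the output is within $O(n\varepsilon/\rho+nu)=O(\bar\varepsilon)$ of a $j$-th unit eigenvector of $M^{(k^*)}$.

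*Step 2: links.* A descent consists of the three transitions

$$
M\ \longrightarrow\ \tilde M\ \longrightarrow\ \tilde M-\omega X=H+\tau\ \longrightarrow\ M'+\tau .
$$

We apply Lemma 1 to each of them, with the index set $J'$. For the first, we use (6.2) and $\Gamma=h$. The second is trivial unless $J'=J$ and $g=\rho$; there we use $\delta_{8\rho}\le n\omega$ and $\Gamma=\rho/2$. For the third, we use (6.2) for $(H,M')$ and $\Gamma=\rho'/\nu$. At a leaf we add the transition $M\to M^{(k^*)}$, which is of the first kind.

Follow the path from the starting node to the leaf $j$, and add the accumulated shifts back. We obtain symmetric matrices $A^0=M,A^1,\dots,A^r$ and index sets $J\supseteq J_1\supseteq\dots\supseteq J_r=\{j\}$. With $P_i=P_{J_i}(A^{i-1})$ and $\tilde P_i=P_{J_i}(A^i)$, we have

$$
\|P_i-\tilde P_i\|\le\alpha_i,\qquad\|P_i(A^{i-1}-A^i)\tilde P_i\|+|\lambda_j(A^{i-1})-\lambda_j(A^i)|\le\beta_i .
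$$

By (6.4), we may take $\alpha_i\lesssim\bar\varepsilon\rho/g$ and $\beta_i\lesssim\bar\varepsilon\rho$. Here $\rho$ and $g$ belong to the parent for the first two kinds of transition, and to the child for the third. Lemma 5 gives $\sum\alpha_i\lesssim m\bar\varepsilon$. The scales decrease geometrically by Lemma 4, so $\sum\beta_i\lesssim\bar\varepsilon\rho$, where $\rho$ is now the scale of the starting node.

*Step 3: transport.* Let $y^r$ be the unit eigenvector of $A^r$ found in Step 1, and let $\mu$ be its eigenvalue. Define $y^{i-1}=P_iy^i$. Since the index sets are nested, $\tilde P_iy^i=y^i$. Therefore $\|y^{i-1}-y^i\|\le\alpha_i$, and

$$
(A^{i-1}-\mu)y^{i-1}=P_i(A^{i-1}-A^i)\tilde P_iy^i+P_i(A^i-\mu)y^i .
$$

Summing over $i$ gives $\|z_j-y^i\|\lesssim m\bar\varepsilon$ for every $i$, and $\|(M-\lambda_j(M))y^0\|\le\sum\beta_i$. We take $y_j=y^0$.

Finally, consider two different leaves and their last common node. The two transported vectors at that node lie in spectral subspaces of the same matrix with disjoint index sets. They are therefore exactly orthogonal, and the outputs have inner product $O(m\bar\varepsilon)$. ∎

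*Proof of Theorem 2.* At the root, $\rho/8\le\|T\|\le3\rho/4$. By induction, the computed pivots lie in $[\rho,3\rho]$. Hence $M-(T+2\rho)$ is diagonal with norm $O(u\rho)$. All leading submatrices of $M$ therefore have their spectrum in $[\rho,3\rho]$. So $K(M)\le2n/\rho$, and the root is admissible.

The operation count follows from Lemma 5, the eigenvalue bound from (6.6), and the orthogonality bound from Lemma 6. For the residual, Lemma 6 gives

$$
\|Tz_j-\hat\lambda_jz_j\|\lesssim\|(M-\lambda_j(M))y_j\|+\rho\|z_j-y_j\|+\varepsilon\lesssim n\bar\varepsilon\|T\| . \qquad∎
$$

*Proof of Corollary 2.* By Theorem 2, $\|Z^\top Z-I\|\lesssim n^5u$ and $\|TZ-Z\hat\Lambda\|\lesssim n^5u\|T\|$. Now use $\|ZZ^\top-I\|=\|Z^\top Z-I\|$ and

$$
T-Z\hat\Lambda Z^\top=T(I-ZZ^\top)+(TZ-Z\hat\Lambda)Z^\top . \qquad∎
$$

### 6.5 Proofs for Section 5

*Proof of Theorem 3.* Regard the computed $t_k$ in (5.1) as exact, after multiplying $t_k$ by $1+u$ if a zero was replaced. As in Lemma 3(i), $M(d^+,b)$ is then an $O(u)$-perturbation of $\tilde T-x$, where $\tilde T$ has zero diagonal and off-diagonal entries $\tilde b_k=(1+O(u))b_k$.

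Following Demmel and Kahan (1990), write $\tilde T=STS$ with $S$ diagonal, $s_1=1$ and $s_ks_{k+1}=\tilde b_k/b_k$. Then $\|S^{\p1}-I\|\lesssim nu$, where the exponent stands for either $1$ or $-1$. By Ostrowski's theorem, all eigenvalues of all $T_k$ change by a relative amount $O(nu)$. This gives $|\hat\sigma_j-\sigma_j|\lesssim nu\,\sigma_j$ at the stated cost. The identity

$$
\tilde T-T=\tilde T(I-S^{-1})+(S-I)T
$$

also gives $\delta_R(T,\tilde T)\lesssim nuR$ for every $R>0$. After enlarging $C_0$ and $C_1$ if necessary, Lemma 3(i) and (6.2) thus hold with $T$ in place of $M$, for every $\rho=g$.

Consider a part $J'$ from Step 2, with its scale $\rho$ and $h=\rho/\nu$. A cut gap has $\sigma_{j+1}/\sigma_j\ge1+4.9/\nu$, and a gap that is not cut has $\sigma_{j+1}/\sigma_j\le1+5.1/\nu$. Since $m/\nu\le1/256$, the part lies in $[0.99\rho,2.1\rho]$. Its distance to the other eigenvalues of $T$, including the negative ones, is at least $4h$. Its inner gaps are at most $11h$, and its width is at most $11mh\le7nh$. So (6.7) holds.

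The proof of Lemma 4 uses only Lemma 3(i), (6.2), (6.7) and the location of the part in $[0,4\rho]$. It applies here and shows that the child is admissible. Lemma 5 now gives the remaining cost.

Steps 2 and 3 in the proof of Lemma 6 apply with $A^0=T$. They give $|z_i^\top z_j-\delta_{ij}|\lesssim n\bar\varepsilon$. They also give vectors $y_j$ in the positive spectral subspace of $T$ with

$$
\|z_j-y_j\|\lesssim n\bar\varepsilon,\qquad\|(T-\sigma_j)y_j\|\lesssim\bar\varepsilon\sigma_j. \tag{6.10}
$$

On this subspace, the maps that send $y$ to $\sqrt2$ times its odd part and to $\sqrt2$ times its even part are isometries, because the $\zeta_j$ and the $\xi_j$ are orthonormal systems. Both orthogonality bounds follow. The residual bounds are the even and odd parts of $\|(T-\hat\sigma_j)z_j\|\lesssim n\bar\varepsilon\|B\|$.

Finally, by (6.10), the component of $y_j$ orthogonal to the eigenvector for $\sigma_j$ has norm at most a constant times $\bar\varepsilon\max_{i\ne j}\sigma_j/|\sigma_i-\sigma_j|$. Together with $\|z_j-y_j\|\lesssim n\bar\varepsilon$, this proves the last claim. ∎
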